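\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\xkd}[1]{x_{#1}^\delta}
\newcommand{\zkd}[1]{z_{#1}^\delta}
\newcommand{\yd}{y^\delta}
\newcommand{\xd}{x^\dagger}
\newcommand{\ii}{\mathrm{i}}

\title{Exact convergence rates and optimal stopping of Nesterov acceleration for linear ill-posed problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, the worst-case error of Nesterov acceleration for linear ill-posed problems, for every nondecreasing momentum sequence in $[0,1]$ and every H\"older smoothness index $\mu$. No stopping rule improves on this error, and an inexpensive a posteriori rule attains it. We deduce necessary and sufficient conditions for optimal order, both for this rule and for the discrepancy principle. For the usual momentum $\frac{k-1}{k+\beta}$, the new rule has optimal order exactly for $\mu\le\frac{\beta+1}{4}$, and its rate is strictly better than that of the discrepancy principle for all $\mu>\frac{\beta-1}{4}$. The analysis rests on writing one iteration step as a damping followed by a plane rotation.
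\end{abstract}

\section{Introduction}
Let $A:X\to Y$ be a linear operator between Hilbert spaces with $\|A\|\le1$, and suppose that the ill-posed equation $Ax=y$ has to be solved from noisy data $\yd$. A popular way to reduce the many steps that Landweber iteration \cite{EHN96} needs for this task is {\em Nesterov acceleration} \cite{Ne83}:
\begin{align}\label{iter}
\begin{split}
\zkd{k}&=\xkd{k}+\alpha_k(\xkd{k}-\xkd{k-1}),\qquad \xkd{0}=0,\quad \xkd{1}=A^*\yd,\\
\xkd{k+1}&=\zkd{k}+A^*(\yd-A\zkd{k}),\qquad k\ge1 .
\end{split}
\end{align}
We always assume $0\le\alpha_k\le1$, and we call the momentum sequence $(\alpha_k)$ {\em monotone} if it is nondecreasing. Examples are the FISTA sequence \cite{BeTe09} and
\begin{equation}\label{usual}
\alpha_k=\frac{k-1}{k+\beta},\qquad \beta>-1 .
\end{equation}

Neubauer \cite{Ne17} established the regularizing property of \eqref{iter} together with convergence rates. Our starting point is the work of Kindermann \cite{Ki21}, who expressed the residuals for \eqref{usual} by Gegenbauer polynomials. For solutions of smoothness $\mu$ he obtained the optimal rate $O(\delta^{\frac{2\mu}{2\mu+1}})$ with a priori stopping if $\mu\le\frac{\beta+1}4$, and with the discrepancy principle if $\mu\le\frac{\beta-1}4$ \cite[Theorems~4 and~5]{Ki21}. Beyond these thresholds his upper bounds are suboptimal but still improve with $\mu$, which he named semi-saturation. The threshold for the discrepancy principle is unchanged in the recent paper \cite{Tr26}. Related results concern learning problems \cite{PaRo19}, the continuous-time flow \cite{BDES22}, tight bounds for first-order methods with exact data \cite{VeYa24}, and general momentum sequences in convex optimization \cite{AtCa18}.

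Three questions are left open by \cite{Ki21}. Is semi-saturation a property of the method or only of the estimates? Is there an efficient a posteriori rule that reaches the a priori rates (cf.~\cite[Remark~3]{Ki21})? And what happens for other sequences, such as that of FISTA, for which no classical polynomials are at hand?

We answer these questions for all monotone sequences and all $\mu>0$. Put $\alpha_0=s_0=T_0=0$ and
\begin{equation}\label{sT}
s_{k+1}=1+\alpha_ks_k,\qquad T_{k+1}=T_k+s_{k+1},\qquad \Pi_{j,k}=\prod_{i=j}^{k-1}\alpha_i ,
\end{equation}
with $\Pi_{k,k}=1$, and define
\begin{equation}\label{Omega}
\Omega_\mu(k)=\max_{j:\ j\le k\le T_j}T_j^{-\mu}\sqrt{\Pi_{j,k}},\qquad
\Phi_\mu(\delta)=\min_{k\ge1}\Big(\Omega_\mu(k)+\delta\sqrt{T_k}\Big).
\end{equation}
Our main result, Theorem~\ref{th:main}, says that the worst-case error is of the exact order $\Phi_\mu(\delta)$. The lower bound holds even if the stopping index is chosen with knowledge of the solution. The upper bound is attained by a rule that does not know $\mu$ and needs only one more vector recursion. Theorem~\ref{th:dis} gives the corresponding two-sided bounds for the discrepancy principle.

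For \eqref{usual}, it follows that all rates of \cite{Ki21} are sharp, and that the new rule removes the loss caused by the discrepancy principle. The FISTA sequence behaves like $\beta=2$. Moreover, a single monotone sequence can have optimal order for all $\mu$, but only at the price of an unbounded factor in the number of steps. This factor may grow arbitrarily slowly.

Our notation is that of \cite{EHN96}. Thus $\xd$ is the minimum-norm solution of $Ax=y$, we assume $\|\yd-y\|\le\delta$, and iterates without the superscript $\delta$ are computed from $y$. We write $\gamma_k=1-\alpha_k$ and $\zkd{0}=0$. In Sections~\ref{sec:res} and~\ref{sec:conv}, the letters $c,C$ denote positive constants that depend at most on $\mu$ and on the parameter $\tau$ of the stopping rules, and $f\asymp g$ means $cg\le f\le Cg$. Constants in $O(\cdot)$ may depend on the sequence $(\alpha_k)$.

\section{Residual polynomials for general momentum}\label{sec:res}
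We have $\xkd{k}=g_k(A^*A)A^*\yd$ with polynomials $g_k$. The residual polynomials $r_k(\lambda)=1-\lambda g_k(\lambda)$ satisfy
\begin{equation}\label{rec}
r_{k+1}=(1-\lambda)\big[r_k+\alpha_k(r_k-r_{k-1})\big],\qquad r_0=1,\quad r_1=1-\lambda ,
\end{equation}
and $\xd-x_k=r_k(A^*A)\xd$, $\yd-A\xkd{k}=r_k(AA^*)\yd$. The aim of this section is to show that $\Omega_\mu(k)$ is the size of $\lambda^\mu r_k(\lambda)$ on $[0,1]$.

We first note some consequences of \eqref{sT}. Since $1\le s_{k+1}\le 1+s_k$,
\begin{equation}\label{Tk}
k\le T_k\le k^2,\qquad T_{k+1}\le3T_k,\qquad k\ge1 .
\end{equation}
Hence $j=k$ is admissible in \eqref{Omega}, and $T_k^{-\mu}\le\Omega_\mu(k)\le k^{-\mu}$. A termwise comparison shows that $\Omega_\mu$ is nonincreasing. If $(\alpha_k)$ is monotone, then $(s_k)$ is nondecreasing by induction. So $s_{k+1}\le1+\alpha_ks_{k+1}$, that is,
\begin{equation}\label{sk}
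s_k\le s_{k+1}\le1/\gamma_k\qquad(\text{with }1/0=\infty).
\end{equation}

The following representation takes the place of the Gegenbauer formula. The factor $(1-\lambda)^{k/2}$ was already split off in \cite[Theorem~2]{Ki21}.

\begin{proposition}\label{pr:rot}
Let $\lambda=\sin^2\theta$ with $0\le\theta\le\frac\pi2$. Define $(p_0,u_0)=(1,0)$ and
\begin{equation}\label{rot}
\begin{pmatrix}p_{k+1}\\u_{k+1}\end{pmatrix}=
\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}
\begin{pmatrix}p_k\\ \alpha_ku_k\end{pmatrix}.
\end{equation}
Then $r_k(\lambda)=(1-\lambda)^{k/2}p_k$. Furthermore, $r_k'(0)=-T_k$ and
\begin{equation}\label{basic}
|r_k(\lambda)|\le(1-\lambda)^{k/2},\qquad |r_j(\lambda)-r_k(\lambda)|\le\lambda(T_k-T_j),\qquad 0\le j\le k .
\end{equation}
\end{proposition}
\begin{proof}
With $d_0=0$ and $d_k=(r_{k-1}-r_k)/\lambda$, the recursion \eqref{rec} becomes
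\begin{equation}\label{rd}
r_{k+1}=(1-\lambda)(r_k-\lambda\alpha_kd_k),\qquad d_{k+1}=r_k+(1-\lambda)\alpha_kd_k,\qquad k\ge0 .
\end{equation}
Induction gives $\big(r_k,\sqrt{\lambda(1-\lambda)}\,d_k\big)=(1-\lambda)^{k/2}(p_k,u_k)$. The step \eqref{rot} does not increase the Euclidean norm, so $|p_k|\le1$. Comparing \eqref{rd} with \eqref{sT}, we find $d_k(0)=s_k$ and $|d_k|\le s_k$ on $[0,1]$. Summation yields the remaining claims.
\end{proof}

In particular, $0\le1-r_k\le\min\{2,\lambda T_k\}\le\sqrt{2\lambda T_k}$. Therefore
\begin{equation}\label{stab}
\|\xkd{k}-x_k\|\le\delta\sqrt{2T_k},\qquad\text{and}\qquad r_k(\lambda)\ge\tfrac12\quad\text{for }0\le\lambda\le\tfrac1{2T_k}.
\end{equation}
While $p_k$ oscillates, the squared amplitude $N_k=p_k^2+u_k^2$ is nonincreasing in $k$:
\begin{equation}\label{N}
N_k-N_{k+1}=(1-\alpha_k^2)u_k^2\ge\gamma_ku_k^2,\qquad N_{k+1}\ge\alpha_k^2N_k .
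\end{equation}
Its decay depends on how the damping $\gamma_k$ compares with $\sigma:=\sqrt\lambda$. For weak damping we use the Tur\'an determinant $p_k^2-p_{k-1}p_{k+1}$, a standard tool for orthogonal polynomials with slowly varying or monotone recurrence coefficients \cite{MaNe83,BeSz09}. In the next proof it appears, divided by $\lambda$, as $N_k-\gamma_kB_k$.

\begin{lemma}\label{le:weak}
Let $(\alpha_k)$ be monotone, $0<\lambda\le1$, and $\gamma_j\le\sigma/2$. Then
\[ \tfrac13\,\Pi_{j,k}N_j\le N_k\le3\,\Pi_{j,k}N_j,\qquad k\ge j. \]
\end{lemma}
\begin{proof}
Let $B_k=u_k(p_k\cos\theta+u_k\sin\theta)/\sigma$, so that $|B_k|\le N_k/\sigma$. By \eqref{rot}, we have $B_{k+1}=u_{k+1}p_k/\sigma=p_k^2+\alpha_kp_ku_k\cot\theta$. Hence
\begin{equation}\label{turan}
N_{k+1}-\gamma_kB_{k+1}=\alpha_k(N_k-\gamma_kB_k).
\end{equation}
For $0\le\gamma<\sigma$ put $F_k^\pm(\gamma)=(N_k-\gamma B_k)/(\sigma\pm\gamma)$. The derivative is $(\mp N_k-\sigma B_k)/(\sigma\pm\gamma)^2$, so $F_k^+$ is nonincreasing and $F_k^-$ is nondecreasing. As $\gamma_{k+1}\le\gamma_k$, the identity \eqref{turan} gives, for $k\ge j$,
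\[ F_{k+1}^+(\gamma_{k+1})\ge\alpha_kF_k^+(\gamma_k),\qquad F_{k+1}^-(\gamma_{k+1})\le\alpha_kF_k^-(\gamma_k). \]
Since $F_k^\pm(0)=N_k/\sigma$, we obtain
\[ \Pi_{j,k}F_j^+(\gamma_j)\le F_k^+(\gamma_k)\le N_k/\sigma\le F_k^-(\gamma_k)\le\Pi_{j,k}F_j^-(\gamma_j). \]
Finally, $\gamma_j\le\sigma/2$ implies $F_j^+(\gamma_j)\ge N_j/(3\sigma)$ and $F_j^-(\gamma_j)\le3N_j/\sigma$.
\end{proof}

\begin{lemma}\label{le:strong}
Let $(\alpha_k)$ be monotone, $0<\lambda\le1$, and $\gamma_i>\sigma/2$ for all $i<J$. Then $(1-\lambda)^JN_J\le2e^{-c\lambda T_J}$ with an absolute constant $c\in(0,1)$.
\end{lemma}
\begin{proof}
By \eqref{sk}, $s_{i+1}\le1/\gamma_i\le2/\sigma$ for $i<J$. If $\lambda\ge\frac12$, then $T_J\le3J$, and the factor $(1-\lambda)^J$ alone gives the claim. Let $\lambda<\frac12$ and $V_i=p_iu_i$. For $i<J$ we have $\lambda\le\sigma<2\gamma_i$, and \eqref{rot} yields
\begin{align*}
V_{i+1}-V_i&=\sigma\cos\theta\,(p_i^2-\alpha_i^2u_i^2)-(\gamma_i+2\lambda\alpha_i)p_iu_i\\
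&\ge\frac\sigma2p_i^2-\sigma u_i^2-5\gamma_i|p_iu_i|
\ \ge\ \frac\sigma4N_i-30\frac{\gamma_i^2}\sigma u_i^2 .
\end{align*}
In the last step we used $5\gamma_i|p_iu_i|\le\frac\sigma4p_i^2+25\frac{\gamma_i^2}{\sigma}u_i^2$. Multiplying by $\sigma/\gamma_i$ and using \eqref{N}, we get
\[ \frac\lambda4s_{i+1}N_i\le\frac\sigma{\gamma_i}(V_{i+1}-V_i)+30(N_i-N_{i+1}). \]
We sum over $j\le i<k$, where $k\le J$. The weights $\sigma/\gamma_i$ are nondecreasing and at most $2$, and $|V_i|\le N_j/2$ for $i\ge j$. By summation by parts, the first terms on the right thus add up to at most $2N_j$. Consequently,
\[ \lambda(T_k-T_j)N_k\le128N_j,\qquad 0\le j\le k\le J . \]
So $N_k$ is at least halved whenever $\lambda T_k$ has grown by $256$. One step increases $\lambda T_k$ by at most $2$, and hence $N_J\le2^{-\lfloor\lambda T_J/258\rfloor}$.
\end{proof}

For lower bounds we must exclude that a stopping rule profits from the zeros of $p_k$. We therefore need one spectral measure that works for all $k$ at once. The recursion \eqref{rot} is a real form of the Szeg\H{o} recursion, and we borrow the associated Blaschke products from the theory of orthogonal polynomials on the unit circle \cite{Si05}.

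\begin{lemma}\label{le:phase}
For $0<\lambda_0\le1$ there is an absolutely continuous probability measure $m$ on $I=[2^{-13}\lambda_0,\lambda_0]$ such that $\int p_k^2\,dm\ge\frac14\min_IN_k$ for all $k\ge0$.
\end{lemma}
\begin{proof}
Define rational functions by $f_0=1$ and
\[ f_{k+1}(\zeta)=\zeta\,\frac{f_k(\zeta)+a_k}{1+a_kf_k(\zeta)},\qquad a_k=\frac{1-\alpha_k}{1+\alpha_k}\in[0,1], \]
with $f_{k+1}(\zeta)=\zeta$ if $a_k=1$. By induction, $f_k$ has real coefficients, satisfies $|f_k|\le1$ on the closed unit disk, and is nonnegative on $[0,1]$. For $W_k=p_k+\ii u_k$, equation \eqref{rot} reads $W_{k+1}=\frac{1+\alpha_k}2e^{\ii\theta}(W_k+a_k\overline{W_k})$. Thus $W_k/\overline{W_k}=f_k(e^{2\ii\theta})$ as long as $N_k>0$, and in all cases
\[ p_k^2=\kappa_kN_k,\qquad \kappa_k:=\tfrac12\big(1+\operatorname{Re}f_k(e^{2\ii\theta})\big)\in[0,1]. \]
Let $h=\sqrt{\lambda_0}/8$. In the variable $t=\tan\theta$, Poisson's formula at $\zeta_0=\frac{1-h}{1+h}$ gives
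\[ \frac2\pi\int_0^\infty\kappa_k\,\frac{h\,dt}{h^2+t^2}=\frac{1+f_k(\zeta_0)}2\ge\frac12 . \]
The complement of $[h/8,8h]$ contributes at most $\frac4\pi\arctan\frac18<\frac14$. On $[h/8,8h]$ we have $\lambda=t^2/(1+t^2)\in I$. We restrict the Poisson measure to this interval, normalize it, and let $m$ be its image in the variable $\lambda$. Then $\int\kappa_k\,dm\ge\frac14$.
\end{proof}

\begin{theorem}\label{th:res}
Let $(\alpha_k)$ be monotone, $\mu>0$, and $k\ge1$. Then
\begin{equation}\label{upper}
\lambda^\mu|r_k(\lambda)|\le C\,\Omega_\mu(k),\qquad 0\le\lambda\le1 .
\end{equation}
Conversely, there is an absolutely continuous probability measure $m$ on $(0,1)$ with
\begin{equation}\label{lower}
\int\lambda^{2\mu}r_i(\lambda)^2\,dm(\lambda)\ge c\,\Omega_\mu(k)^2\qquad\text{for all }0\le i\le k .
\end{equation}
\end{theorem}
\begin{proof}
Fix $\lambda>0$. Let $J$ be the first index in $\{1,\dots,k\}$ with $\gamma_J\le\sigma/2$, and $J=k$ if there is none. Lemmas~\ref{le:weak} and~\ref{le:strong} give
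\[ r_k(\lambda)^2\le(1-\lambda)^kN_k\le6e^{-c\lambda(T_J+k-J)}\,\Pi_{J,k}. \]
As $T_J+k-J\ge M:=\max\{T_J,k\}$, it follows that $\lambda^{2\mu}r_k^2\le CM^{-2\mu}\Pi_{J,k}$. Let $j$ be the first index with $j\ge J$ and $T_j\ge k$. By \eqref{Tk}, $j\le k$ and $T_j\le3M$. Since $\Pi_{J,k}\le\Pi_{j,k}$, we obtain \eqref{upper}.

For \eqref{lower}, let $j$ attain the maximum in \eqref{Omega}; then $\Pi_{j,k}>0$. Take $I$ and $m$ from Lemma~\ref{le:phase} with $\lambda_0=1/(2T_j)$, and fix $\lambda\in I$. Then $N_j\ge r_j^2\ge\frac14$ by \eqref{stab}, and $(1-\lambda)^k\ge\frac12$ because $k\le T_j$.

Let $l$ be the first index in $\{j,\dots,k\}$ with $\gamma_l\le\sigma/2$, and $l=k$ if there is none. Put $L=-\log\Pi_{j,l}\ge\sum_{i=j}^{l-1}\gamma_i$. By \eqref{sk},
\[ T_l-T_j\le\sum_{i=j}^{l-1}\frac1{\gamma_i}\le\frac4\lambda\sum_{i=j}^{l-1}\gamma_i\le2^{16}T_jL . \]
The index $l$ is also admissible in \eqref{Omega}. The maximality of $j$ therefore gives
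\[ e^L\le(T_l/T_j)^{2\mu}\le(1+2^{16}L)^{2\mu}, \]
which forces $L\le C$. Using \eqref{N} from $j$ to $l$ and Lemma~\ref{le:weak} from $l$ to $k$, we find
\[ N_k\ge\tfrac13\Pi_{l,k}\Pi_{j,l}^2N_j\ge\tfrac1{12}e^{-L}\Pi_{j,k}\ge c\,\Pi_{j,k}. \]
For $i\le k$ we have $N_i\ge N_k$ and $r_i^2\ge p_i^2/2$ on $I$. Lemma~\ref{le:phase} now shows that the integral in \eqref{lower} is at least $cT_j^{-2\mu}\Pi_{j,k}=c\,\Omega_\mu(k)^2$.
\end{proof}

\section{Convergence analysis}\label{sec:conv}

\subsection{Convergence rates in the worst case}
We measure smoothness by the source condition
\begin{equation}\label{source}
\xd=(A^*A)^\mu\omega,\qquad\|\omega\|\le1,\quad\mu>0 ;
\end{equation}
other bounds on $\|\omega\|$ reduce to this one by scaling. A {\em problem} is a triple $(A,\xd,\yd)$ with $\|A\|\le1$, \eqref{source}, and $\|\yd-A\xd\|\le\delta$. The {\em worst-case error} of a stopping rule $k(\delta)\ge1$ is the supremum of $\|\xkd{k(\delta)}-\xd\|$ over all problems. The rule has {\em optimal order} if this error is $O(\delta^{\frac{2\mu}{2\mu+1}})$ as $\delta\to0$. The worst-case error of every rule is at least that of oracle stopping,
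\[ e_\mu^{\rm opt}(\delta)=\sup_{(A,\xd,\yd)}\ \inf_{k\ge1}\|\xkd{k}-\xd\| . \]

\subsection{An a posteriori stopping rule}\label{sec:rule}
Alongside \eqref{iter} we compute the numbers $T_k$ and the vectors
\[ w_0=w_1=0,\qquad w_{k+1}=w_k+\alpha_k(w_k-w_{k-1})+\zkd{k}. \]
The rule is tested only at certain {\em checkpoints}. The index $1$ is a checkpoint, and the checkpoint following $j$ is the smallest $k$ with $T_k\ge2T_j$. By \eqref{Tk}, it satisfies $T_k\le6T_j$. For two consecutive checkpoints $j<k$ put
\[ \bar x^\delta=\frac{w_k-w_j}{T_k-T_j}. \]
Fix $\tau>1$. We let $k(\delta)$ be the first checkpoint $k>1$ at which
\begin{equation}\label{rule}
\|A\bar x^\delta-\yd\|\le\tau\delta\qquad\text{and}\qquad\|\xkd{k}-\bar x^\delta\|\le\tau\delta\sqrt{2T_k},
\end{equation}
and we return the ordinary iterate $\xkd{k(\delta)}$. Each test costs one application of $A$, and there are at most $2\log_2k$ tests in the first $k$ steps.

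The following bound needs neither monotonicity nor a source condition.

\begin{theorem}\label{th:rule}
Let $\alpha_k\in[0,1]$ be arbitrary, and put $b_n=\sup_{i\ge n}\|x_i-\xd\|$. Then the rule \eqref{rule} terminates, and
\begin{equation}\label{oracle}
\|\xkd{k(\delta)}-\xd\|+\delta\sqrt{T_{k(\delta)}}\le C\inf_{n\ge1}\Big(b_n+\delta\sqrt{T_n}\Big),
\end{equation}
where $C$ depends only on $\tau$. In particular, $\xkd{k(\delta)}\to\xd$ as $\delta\to0$.
\end{theorem}
\begin{proof}
Let $j<k$ be consecutive checkpoints. The residual polynomial of $\zkd{i}$ is $\tilde r_i=r_i-\lambda\alpha_id_i$. It satisfies $1-\tilde r_i\le\lambda T_{i+1}$, and \eqref{rd} reads $d_{i+1}=\alpha_id_i+\tilde r_i$. The sequences $w_i-w_{i-1}$ and $s_i$ obey the same recursion with $\zkd{i}$ and $1$ in place of $\tilde r_i$. Hence $\bar x^\delta$ is a convex combination of $\zkd{0},\dots,\zkd{k-1}$, with residual polynomial
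\[ \bar r=\frac{\sum_{i=j+1}^kd_i}{T_k-T_j}=\frac{r_j-r_k}{\lambda(T_k-T_j)} . \]
By \eqref{basic}, $|\bar r|\le1$. So both $1-\bar r$ and $1-r_k$ lie between $0$ and $\min\{2,\lambda T_k\}$. Replacing $\yd$ by $y$ therefore changes $A\bar x^\delta-\yd$ by at most $\delta$. It changes each of $\bar x^\delta$ and $\xkd{k}-\bar x^\delta$ by at most $\delta\sqrt{2T_k}$.

We first bound the stopping index. We have
\[ \max\big\{1,\sqrt{2\lambda T_j}\big\}\,|\bar r(\lambda)|\le2\big(|r_j(\lambda)|+|r_k(\lambda)|\big). \]
For $\lambda\le1/(2T_j)$ this follows from \eqref{stab}, and for larger $\lambda$ from $T_k-T_j\ge T_j$. Thus $\|\bar x-\xd\|\le4b_j$, $\|x_k-\bar x\|\le5b_j$, and $\|A\bar x-y\|\le4b_j/\sqrt{2T_j}$. Consequently, \eqref{rule} holds whenever $5b_j\le(\tau-1)\delta\sqrt{T_j}$. Now fix $n\ge1$ and put
\[ T^*=\max\Big\{T_n,\ \Big(\frac{5b_n}{(\tau-1)\delta}\Big)^2\Big\}. \]
The first checkpoint $j$ with $T_j\ge T^*$ satisfies $j\ge n$, $b_j\le b_n$, and $T_j\le6T^*$. So \eqref{rule} holds at the next checkpoint, and $T_{k(\delta)}\le36T^*$. This bounds the second term in \eqref{oracle}.

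Now let $k=k(\delta)$. Then $\|A(\bar x-\xd)\|\le(\tau+1)\delta$. We split the spectrum at $1/(2T_n)$ and use $|\bar r|\le1\le2r_n$ on the lower part. This gives
\[ \|\bar x-\xd\|\le2b_n+(\tau+1)\delta\sqrt{2T_n}. \]
Together with $\|\xkd{k}-\bar x\|\le(\tau+1)\delta\sqrt{2T_k}$, this proves \eqref{oracle}. Finally, $b_n\to0$ by \eqref{basic} and dominated convergence, so the infimum in \eqref{oracle} tends to $0$ with $\delta$.
\end{proof}

\begin{remark}
Smoothing the residual in order to recover the half order lost by the discrepancy principle is an idea of Raus and Gfrerer; see \cite{Gf87,RaHa07}. Hanke and Engl \cite{HaEn94} constructed an optimal rule for the $\nu$-methods, and \cite[Remark~3]{Ki21} anticipates an analogue for \eqref{usual}. Error bounds like \eqref{oracle} are also known for Lepskii's balancing principle \cite{MaPe03}, which in its standard form compares iterates far beyond the selected one. The rule \eqref{rule} computes no iterate beyond $k(\delta)$.
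\end{remark}

\subsection{Exact convergence rates}
Let $A_0$ be multiplication by $\sqrt\lambda$ on $L^2(0,1)$. The last ingredient is a data error that spoils all late iterates at once.

\begin{lemma}\label{le:noise}
Let $\alpha_k\in[0,1]$ be arbitrary and $K\ge1$. Take $A=A_0$, $\xd=0$, and $\yd=\delta\sqrt{T_K}\,\mathbf 1_{(0,1/T_K)}$. Then $\|\yd\|=\delta$ and $\|\xkd{k}\|\ge c\,\delta\sqrt{T_K}$ for all $k\ge K$.
\end{lemma}
\begin{proof}
With $x^2=1-\lambda$ we have $r_k=x^kP_k(x)$, where $P_0=1$, $P_1=x$, and $P_{k+1}=(1+\alpha_k)xP_k-\alpha_kP_{k-1}$. Since $\alpha_k\ge0$, $P_k$ is a multiple of the characteristic polynomial of a real symmetric tridiagonal matrix. So all zeros $\xi_i$ of $r_k$ are real. They are positive, because \eqref{rd} gives $r_k\ge1$ for $\lambda\le0$. Thus $r_k=\prod_i(1-\lambda/\xi_i)$ with $\sum_i1/\xi_i=T_k$.

Let $\varepsilon=\frac1{50}$ and $E=\{\lambda\in(0,1/T_K):|r_k(\lambda)|>e^{-\varepsilon}\}$. The zeros divide $(0,1/T_K)$ into intervals. On the first of them, $0<r_k\le e^{-\lambda T_k}$, so its intersection with $E$ has length at most $\varepsilon/T_K$. Every other interval $(a,b)$ begins at a zero. There $v=\log|r_k|$ satisfies
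\[ v\le0,\qquad v''=-\sum_i(\lambda-\xi_i)^{-2}\le-(b-a)^{-2}. \]
Hence $E\cap(a,b)$ is empty or an interval. If its length is $\ell>0$, then at its midpoint $0\ge v\ge-\varepsilon+\ell^2/(8(b-a)^2)$, which gives $\ell\le\frac25(b-a)$. Altogether $|E|<1/(2T_K)$. On the rest of $(0,1/T_K)$ we have
\[ \xkd{k}(\lambda)=\frac{1-r_k(\lambda)}{\sqrt\lambda}\,\delta\sqrt{T_K}\ge(1-e^{-\varepsilon})\,\delta T_K , \]
and the claim follows by integration.
\end{proof}

We can now state the main result.

\begin{theorem}\label{th:main}
Let $(\alpha_k)$ be monotone, $\mu>0$, and $0<\delta<1$.
\begin{enumerate}
\item Let $e_\mu^{\rm pri}$ be the worst-case error when the iteration is stopped a priori at an index attaining $\Phi_\mu(\delta)$, and let $e_\mu^{\rm post}$ be that of the rule \eqref{rule}. Then
\[ e_\mu^{\rm opt}(\delta)\asymp e_\mu^{\rm pri}(\delta)\asymp e_\mu^{\rm post}(\delta)\asymp\Phi_\mu(\delta), \]
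with constants independent of $(\alpha_k)$. The rule \eqref{rule} stops with $\delta\sqrt{T_{k(\delta)}}\le C\Phi_\mu(\delta)$.
\item A stopping rule of optimal order exists if and only if
\begin{equation}\tag{$Q_\mu$}\label{Q}
\sup_{j\le k\le T_j}\Big(\frac{T_k}{T_j}\Big)^{2\mu}\,\prod_{i=j}^{k-1}\alpha_i<\infty .
\end{equation}
In that case, \eqref{rule} is such a rule.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{upper} and the monotonicity of $\Omega_\mu$, we have $b_k\le C\Omega_\mu(k)$. All upper bounds thus follow from \eqref{stab} and Theorem~\ref{th:rule}.

It remains to bound $e_\mu^{\rm opt}$ from below. Let $K$ be the first index with $\Omega_\mu(K)\le\delta\sqrt{T_K}$. Then $K\ge2$, since $\Omega_\mu(1)=T_1=1$. Both $\Omega_\mu(K-1)$ and $\delta\sqrt{T_K}$ are at least $\Phi_\mu(\delta)/2$. Let $\omega^2$ be the density of the measure in \eqref{lower} for the index $K-1$. Consider the problem with operator $A_0$, solution $\lambda^\mu\omega$, and exact data, and form its orthogonal sum with the problem of Lemma~\ref{le:noise}. For $k<K$, the error in the first component is at least $c\,\Omega_\mu(K-1)$. For $k\ge K$, the error in the second component is at least $c\,\delta\sqrt{T_K}$. This proves the first part.

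Condition \eqref{Q} means that $\Omega_\mu(k)=O(T_k^{-\mu})$. If it holds, we take the first $k$ with $T_k\ge\delta^{-\frac2{2\mu+1}}$ and obtain $\Phi_\mu(\delta)=O(\delta^{\frac{2\mu}{2\mu+1}})$ from \eqref{Tk}. Conversely, let $\Phi_\mu(\delta)\le D\delta^{\frac{2\mu}{2\mu+1}}$ for small $\delta$. For large $k$, define $\delta$ by $\sqrt{T_k}=D\delta^{-\frac1{2\mu+1}}$. Then $\Phi_\mu(\delta)\le\delta\sqrt{T_k}$, so the minimum in \eqref{Omega} is attained at some $i\le k$. Hence
\[ \Omega_\mu(k)\le\Omega_\mu(i)\le\Phi_\mu(\delta)\le D^{2\mu+1}T_k^{-\mu}. \qedhere \]
\end{proof}

\begin{remark}
The lower bound concerns the worst case and is not claimed for every operator. It cannot, however, be avoided by keeping $A$ and $\xd$ fixed as $\delta\to0$. Given a positive function $\eta(\delta)\to0$, choose $\delta_n\to0$ with $\eta(\delta_n)\le4^{-n}$. Take the orthogonal sum of the above operators and solutions for these noise levels, the $n$-th solution being weighted by $2^{-n}$. With noise in the $n$-th summand, every iterate has error at least $c\,2^{-n}\Phi_\mu(\delta_n)$. So the error for this solution is not $O(\eta(\delta)\Phi_\mu(\delta))$.
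\end{remark}

\subsection{Discrepancy principle}
The discrepancy principle selects the first $k\ge1$ with $\|A\xkd{k}-\yd\|\le\tau\delta$, where $\tau>1$. We denote its worst-case error by $e_\mu^{\rm dis}(\delta)$.

\begin{theorem}\label{th:dis}
Let $(\alpha_k)$ be monotone, $\mu>0$, and let $K(\varepsilon)$ be the first index $k$ with $\Omega_{\mu+1/2}(k)\le\varepsilon$. There are constants $c,C$ such that, for $\delta<1/C$, the discrepancy principle stops after at most $K(c\delta)$ steps and
\[ c\,\delta\sqrt{T_{K(C\delta)}}\le e_\mu^{\rm dis}(\delta)\le C\delta\sqrt{T_{K(c\delta)}} . \]
It has optimal order if and only if $(Q_{\mu+1/2})$ holds.
\end{theorem}
\begin{proof}
The upper bound follows the usual pattern \cite{EHN96,Ne17,Ki21}. By \eqref{upper}, $\|A\xkd{k}-\yd\|\le\delta+C\Omega_{\mu+1/2}(k)$. So the stopping index $k$ is at most $K=K(c\delta)$ if $c$ is small enough. Since $\|Ax_k-y\|\le(\tau+1)\delta$ and $|r_k|\le1$, the interpolation inequality and \eqref{stab} give
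\[ \|\xkd{k}-\xd\|\le\big((\tau+1)\delta\big)^{\frac{2\mu}{2\mu+1}}+\delta\sqrt{2T_K}. \]
The first term is at most $C\delta\sqrt{T_K}$, because $T_K^{-\mu-1/2}\le\Omega_{\mu+1/2}(K)\le c\delta$.

For the lower bound let $K=K(C\delta)\ge2$. We use the orthogonal sum from the previous proof, but take the measure in \eqref{lower} for the exponent $\mu+\frac12$. For $k<K$, the residual in the first component is then at least $c\,\Omega_{\mu+1/2}(K-1)$. This exceeds $\tau\delta$ if $C$ is large enough. Hence the stopping index is at least $K$, and Lemma~\ref{le:noise} applies.

Optimal order is therefore equivalent to $T_{K(\varepsilon)}=O(\varepsilon^{-\frac2{2\mu+1}})$. Under $(Q_{\mu+1/2})$, this bound follows from $\varepsilon<\Omega_{\mu+1/2}(K(\varepsilon)-1)$ and \eqref{Tk}. Conversely, we apply the bound with $\varepsilon=\frac12\Omega_{\mu+1/2}(k)$, for which $K(\varepsilon)>k$. This gives $\Omega_{\mu+1/2}(k)=O(T_k^{-\mu-1/2})$.
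\end{proof}

\section{Particular momentum sequences}
In the two corollaries below, constants may also depend on $(\alpha_k)$. If $i\gamma_i\le\ell$ for all $i\le k$, then \eqref{sT} gives $s_i\ge i/(\ell+1)$ for $i\le k$ by induction, and so
\begin{equation}\label{Tlow}
T_k\ge\frac{k^2}{2(\ell+1)} .
\end{equation}

\subsection{The usual momentum and FISTA}
\begin{corollary}\label{co:beta}
Let $(\alpha_k)$ be monotone with $\gamma_k=\frac{\beta+1}k+O(k^{-1-\varepsilon})$ for some $\beta\ge-1$ and $\varepsilon>0$. Put $\nu=\frac{\beta+1}4$. Then, as $\delta\to0$,
\[ e_\mu^{\rm opt}(\delta)\asymp e_\mu^{\rm post}(\delta)\asymp
\begin{cases}\delta^{\frac{2\mu}{2\mu+1}},&\mu\le\nu,\\[2pt] \delta^{\frac{\mu+\nu}{\mu+\nu+1}},&\mu>\nu,\end{cases}
\qquad
e_\mu^{\rm dis}(\delta)\asymp
\begin{cases}\delta^{\frac{2\mu}{2\mu+1}},&\mu\le\nu-\frac12,\\[2pt] \delta^{\frac{\mu+\nu-1/2}{\mu+\nu+1/2}},&\mu>\nu-\frac12.\end{cases} \]
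The rule \eqref{rule} stops after $O(\delta^{-1/(1+\mu+\min\{\mu,\nu\})})$ steps.
\end{corollary}
\begin{proof}
By \eqref{Tk} and \eqref{Tlow}, $T_k\asymp k^2$. Taking logarithms shows that $\Pi_{j,k}\asymp(j/k)^{4\nu}$ for all large $j$ and $k\ge j$. For large $k$, the terms in \eqref{Omega} are therefore of order $j^{2\nu-2\mu}k^{-2\nu}$, where $j$ runs from an index of order $\sqrt k$ up to $k$. Hence $\Omega_\mu(k)\asymp k^{-\mu-\min\{\mu,\nu\}}$. Now apply Theorems~\ref{th:main} and~\ref{th:dis}.
\end{proof}

The corollary covers \eqref{usual}, where the exponents coincide with those of the upper bounds in \cite[Theorems~4 and~5]{Ki21}. So no stopping rule can remove semi-saturation. On the other hand, \eqref{rule} has a strictly better rate than the discrepancy principle for every $\mu>\frac{\beta-1}4$. For $\beta=1$ and $\mu=\frac12$, for instance, the rate improves from $\delta^{1/3}$ to $\delta^{1/2}$. If $\mu+\nu\le\frac12$, the worst-case error of the discrepancy principle does not even tend to zero.

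The FISTA sequence is $\alpha_k=(t_k-1)/t_{k+1}$, where $t_1=1$ and $t_{k+1}=\frac12+(t_k^2+\frac14)^{1/2}$. The increments $t_{k+1}-t_k=\frac12+O(1/t_k)$ decrease, and $t_k=\frac k2+O(\log k)$. Thus $\gamma_k=(1+t_{k+1}-t_k)/t_{k+1}$ decreases and equals $\frac3k+O(k^{-2}\log k)$. The corollary applies with $\beta=2$. The rule \eqref{rule} has optimal order exactly for $\mu\le\frac34$, and the discrepancy principle exactly for $\mu\le\frac14$.

\subsection{Semi-saturation and speed}
\begin{corollary}\label{co:speed}
Let $(\alpha_k)$ be monotone, and put $\ell_k=k\gamma_k$.
\begin{enumerate}
\item If $(\ell_k)$ is nondecreasing and unbounded, then both \eqref{rule} and the discrepancy principle have optimal order for every $\mu>0$. Their stopping indices $k$ satisfy $k/\sqrt{1+\ell_k}=O(\delta^{-\frac1{2\mu+1}})$.
\item Suppose that, for one index $\mu_0>0$, some stopping rule has optimal order and needs $O(\delta^{-\frac1{2\mu_0+1}})$ steps in the worst case. Then $\ell=\sup_k\ell_k$ is finite, and no stopping rule has optimal order for any $\mu>\ell/4$.
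\end{enumerate}
\end{corollary}
\begin{proof}
In the first case, \eqref{Tlow} gives $\gamma_k^2T_k\ge\ell_k^2/(2\ell_k+2)\to\infty$. By \eqref{sk},
\[ \alpha_k\Big(\frac{T_{k+1}}{T_k}\Big)^{2\mu}\le\exp\Big(-\gamma_k+\frac{2\mu}{\gamma_kT_k}\Big)\le1 \]
for large $k$. So \eqref{Q} holds for every $\mu$. Both rules stop with $T_k=O(\delta^{-\frac2{2\mu+1}})$, and \eqref{Tlow} bounds $k$.

In the second case, let $k$ be large, and choose $\delta\asymp k^{-2\mu_0-1}$ such that the rule needs at most $k$ steps. The problem with exact data given by \eqref{lower} shows that $T_k^{-\mu_0}\le\Omega_{\mu_0}(k)\le Ck^{-2\mu_0}$. With \eqref{sk} we get $ck^2\le T_k\le k/\gamma_k$, so $\ell$ is finite. Then $\Pi_{j,k}\ge c(j/k)^\ell$ for large $j$. For the smallest $j$ with $T_j\ge k$ we have $j\asymp\sqrt k$, and the expression in \eqref{Q} is at least $ck^{2\mu-\ell/2}$. This is unbounded if $\mu>\ell/4$.
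\end{proof}

For example, $\alpha_k=1-(1+\log k)/k$ with the discrepancy principle has optimal order for all $\mu>0$, and it needs $O(\delta^{-\frac1{2\mu+1}}|\log\delta|^{1/2})$ steps.

\subsection{Non-monotone momentum}
The estimate \eqref{upper} can fail without monotonicity. Let $\alpha_k=0$ for $k=1,2,4,8,\dots$ and $\alpha_k=1$ for all other $k\ge1$. For $k=2^n$, \eqref{rot} gives
\[ p_k=\cos\theta\prod_{i=0}^{n-1}\cos(2^i\theta)=\cos\theta\,\frac{\sin k\theta}{k\sin\theta}. \]
Choosing $\theta\asymp k^{-1/2}$ with $|\sin k\theta|=1$, we find $\sup_\lambda\lambda^\mu|r_k|\ge ck^{-\mu-1/2}$. However, $\Pi_{j,k}=0$ for $j\le k/2$ and $T_j\asymp k^2$ for $k/2<j\le k$. So $\Omega_\mu(k)\asymp k^{-2\mu}$, which is of smaller order if $\mu>\frac12$.

Oracle stopping can nevertheless be matched for every sequence if we accept a more expensive rule. It uses a weighted discrepancy of the kind studied in \cite{BlMa12}.

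\begin{proposition}\label{pr:general}
Let $\alpha_k\in[0,1]$ be arbitrary and $\tau>1$. Let $S$ be the smallest of the numbers $1,4,16,\dots$ for which some $k\ge1$ with $T_k\le S$ satisfies
\[ \|(\mathrm{Id}+SAA^*)^{-1/2}(A\xkd{k}-\yd)\|\le\tau\delta , \]
and select such a $k$. Then
\[ \|\xkd{k}-\xd\|\le C\Psi,\qquad\Psi:=\inf_{n\ge1}\big(\|x_n-\xd\|+\delta\sqrt{T_n}\big). \]
For every $\mu>0$, the worst-case error of this rule is at most $Ce_\mu^{\rm opt}(\delta)$.
\end{proposition}
\begin{proof}
Fix $n\ge1$. At the index $n$, the tested norm is at most $\delta+\|x_n-\xd\|/\sqrt S$. Hence $S$ exists, and
\[ \delta\sqrt S\le2\max\big\{\delta\sqrt{T_n},\ \|x_n-\xd\|/(\tau-1)\big\}. \]
At the selected index, the tested norm with exact data is at most $(\tau+1)\delta$. Splitting the spectrum at $1/(2T_n)$ as in Theorem~\ref{th:rule}, we obtain
\[ \|x_k-\xd\|\le2\|x_n-\xd\|+(\tau+1)\delta\sqrt{2T_n+S}. \]
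With \eqref{stab}, this proves the first claim.

Now let $\xd$ satisfy \eqref{source}, and let $K\ge1$ be the first index with $\delta\sqrt{T_K}\ge\Psi/2$. Then $\|x_n-\xd\|\ge\Psi/2$ for $1\le n<K$. For the orthogonal sum of $(A,\xd,y)$ and the problem of Lemma~\ref{le:noise}, every iterate with $n\ge1$ thus has error at least $c\Psi$. Hence $\Psi\le Ce_\mu^{\rm opt}(\delta)$.
\end{proof}

\section{Conclusion}
For monotone momentum, the worst-case error of Nesterov acceleration is determined by the sums $T_k$ and the products $\Pi_{j,k}$. Optimal order is attainable exactly under \eqref{Q}, and the rule \eqref{rule} then attains it without knowledge of the smoothness. The discrepancy principle needs the stronger condition $(Q_{\mu+1/2})$. Within this class, semi-saturation is the unavoidable price of full acceleration. For non-monotone sequences, oracle stopping can still be matched a posteriori, but we have no explicit formula for the resulting rate.

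\end{document}
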